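\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\title{A Short Proof of the Jordan Structure\\ of Two Dimensional Loop Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morin-Duchesne and Saint-Aubin found a criterion for Jordan blocks between the sectors of the double-row transfer matrix $D_N$, and of its braid limit $F_N$, in the link representation of $TL_N(\beta)$. We give a short proof of their theorem. A single row of crossings, whose horizontal strand ends in two defects, defines an operator $G$ that commutes with $TL_N(\beta)$ and satisfies $F_N+2=(\beta+2)G^2$. On link states made of concentric arcs, $G$ is bidiagonal. Both the Jordan blocks and the singularities of the Wenzl-Jones eigenvectors can be read from this bidiagonal matrix. We also remove a diagonalizability hypothesis from the original statement on $D_N$.
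\end{abstract}

\tableofcontents

\section{Introduction}

When does the transfer matrix of a loop model fail to be diagonalizable? Jordan blocks are the lattice sign of a logarithmic continuum limit, and Pearce, Rasmussen and Zuber \cite{PRZ} observed them in examples of the double-row transfer matrix $D_N(\lambda,u)$. Their presence depends on the representation. For percolation, Dubail, Jacobsen and Saleur \cite{DJS} found none in the link representation at small sizes, although the corresponding spin chain has some.

The general answer for the link representation was given by Morin-Duchesne and Saint-Aubin \cite{MS}. This representation is filtered by sectors, labeled by the number $d$ of defects. Let $\pi-\lambda=\pi a/b$, with $a,b$ coprime and $b\ge1$. We call $d'$ a \emph{partner} of $d$ if $0\le d'<d$, the two numbers have the same parity, and
\begin{equation}\label{eq:partner}
\boxed{\ a\text{ is odd},\qquad d-d'<2b,\qquad \tfrac12(d+d')\equiv b-1 \bmod 2b.\ }
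\end{equation}
Their theorem \cite[Lemma 4.6, Propositions 4.9 and 4.10]{MS} has three parts.
\begin{itemize}
\item The vector obtained by applying the Wenzl-Jones projector to $d$ defects is singular at $\lambda$ exactly when $d$ has a partner.
\item If $d$ has no partner, neither $D_N$ nor its braid limit $F_N$ ties the sector $d$ to a lower one.
\item If $d'$ is a partner of $d$, then $F_N$ has a Jordan block between $d$ and $d'$. For all but finitely many $u$, the matrix $D_N$ has a Jordan block as well, which lies between $d$ and $d'$ provided the diagonal block of $D_N$ in the sector $d$ is diagonalizable.
\end{itemize}

The proof in \cite{MS} rests on an appendix of eleven lemmas, in which the components of the Wenzl-Jones vector are computed or related to one another by diagrammatic recursions. The Jordan blocks are then extracted from a Laurent expansion. The criterion is recalled without a new proof in the sequel on periodic models \cite{MSper}, and we know of no later simplification.

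Our goal is to prove the whole theorem without these recursions. The new ingredient is a square root $G$ of $F_N+2$, up to a scalar. It consists of one row of crossings instead of two, so it never creates nested arcs, and it is bidiagonal on concentric link states. It also explains the criterion. In the range $0<d-d'<2b$, the eigenvalues of $F_N$ in the two sectors coincide when a congruence modulo $b$ holds, whereas those of $G$ coincide exactly when \eqref{eq:partner} holds.

Several ideas come from earlier work. The element $F_N$, its centrality and eigenvalues, the special role of the concentric components, and the passage from $F_N$ to $D_N$ through commuting Fourier coefficients are due to \cite{MS}. We prove again what we need of them. Lemma \ref{lem:nested} adapts the triangular argument by which the fully nested component determines a solution of the quantum Knizhnik-Zamolodchikov equation (see \cite{DF}), and a related ordering of link states appears in \cite[Appendix A]{MS}. Ridout and Saint-Aubin \cite{RS} used the nilpotent part of $F_N$ to produce homomorphisms between standard modules, as we do in Section \ref{sec:F}. Nichols, Rittenberg and de Gier \cite{NRG} studied the Jordan cells of a spin chain with a boundary through a commuting operator found by Doikou, which plays a role comparable to that of $G$. The identity between $F_N$ and $G$, and the proof built on it, appear to be new.

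The paper is arranged as follows. Section \ref{sec:TL} fixes the notation and states the two standard facts that are used. Section \ref{sec:G} introduces $G$. Section \ref{sec:jordan} proves the three parts of the theorem (Propositions \ref{prop:sing}, \ref{prop:F} and \ref{prop:D}). Its last subsection, which the rest does not need, removes the diagonalizability hypothesis.

\section{Transfer matrices of loop models}\label{sec:TL}

Throughout, $\lambda$ is real and
\[
\Lambda=\pi-\lambda,\qquad A=e^{i\Lambda/2},\qquad \beta=2\cos\lambda=-A^2-A^{-2},
\]
\[
[k]=A^{k-1}+A^{k-3}+\dots+A^{1-k}=\frac{\sin(k\Lambda/2)}{\sin(\Lambda/2)},\qquad [0]=0 .
\]
We call $\lambda$ \emph{generic} if $\Lambda/\pi$ is irrational, and then no $d$ has a partner. Otherwise $\Lambda=\pi a/b$ as above. For odd $a$,
\begin{equation}\label{eq:zeros}
[k]=0\iff k\equiv0\bmod 2b,\qquad\qquad \cos(k\Lambda/2)=0\iff k\equiv b\bmod 2b .
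\end{equation}
For even $a$ and for generic $\lambda$, no $\cos(k\Lambda/2)$ with $k\in\mathbb Z$ vanishes.

\subsection{The link representation of $TL_N(\beta)$}

A \emph{link state} on $N$ points of a horizontal line consists of non-crossing arcs above the line and of \emph{defects}, which are vertical half-lines issuing from the unpaired points. Let $B_N^d$ be the set of link states with $d$ defects, and let $V_N$ be the complex span of all link states on $N$ points. The only element of $B_d^d$ is written $v^d$.

A \emph{diagram} is a non-crossing pairing of $n$ points on the top of a rectangle and $N$ points on its bottom. It maps $V_n$ to $V_N$ as follows. Draw the state above the diagram, replace each closed loop by a factor $\beta$, and erase each curve that joins two defects, with factor $1$. This action is compatible with stacking. The diagrams with $n=N$ span the Temperley-Lieb algebra $TL_N(\beta)$, and their action on $V_N$ is the link representation $\rho$. We omit the symbol $\rho$ in formulas.

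Every diagram is a product of the diagrams $\cup_i$, which inserts an arc $(i,i+1)$, and $\cap_i$, which joins the points $i$ and $i+1$. The generators of $TL_N(\beta)$ are $e_i=\cup_i\cap_i$. For $w\in B_N^d$, let $\hat w:V_d\to V_N$ be the product of $\cup$'s that inserts the arcs of $w$, so that $\hat wv^d=w$. It sends distinct link states to distinct link states and preserves the number of defects.

The span $U_d\subset V_N$ of the states with at most $d$ defects is a submodule, with $U_d=0$ for $d<0$. The \emph{sector} $d$ is the quotient $W_d=U_d/U_{d-2}$. Labels of sectors always lie in $[0,N]$ and have the parity of $N$.

We use the following standard fact on the Wenzl-Jones projector \cite{Wenzl,KL}. For generic $\lambda$ there is an element $WJ_d\in TL_d(\beta)$, whose coefficients are rational functions of $\beta$, such that
\begin{equation}\label{eq:WJ}
WJ_d=id+(\text{a combination of other diagrams}),\qquad e_i\,WJ_d=WJ_d\,e_i=0\quad\text{for all }i.
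\end{equation}
As in \cite{MS}, we write $P^dv^d=WJ_d\,v^d$. The components of this vector are meromorphic in $\Lambda$. It is \emph{singular} where one of them has a pole, and \emph{regular} elsewhere.

\subsection{The double-row matrix and its braid limit}

The square tile $t_+$ joins its left edge to its top edge and its bottom edge to its right edge. The tile $t_-$ joins left to bottom and top to right. A \emph{double row} is a $2\times N$ array of tiles whose two left edges are joined by an arc, as are its two right edges. The transfer matrix $D_N(\lambda,u)\in TL_N(\beta)$ is the double row with
\[
\sin(\lambda-u)\,t_++\sin u\;t_-\ \text{ in each lower box},\qquad
\sin u\;t_++\sin(\lambda-u)\,t_-\ \text{ in each upper box}.
\]
The second standard fact we use is the commutativity \cite{BPO,PRZ}
\begin{equation}\label{eq:comm}
[D_N(\lambda,u),D_N(\lambda,u')]=0\qquad\text{for all }u,u'.
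\end{equation}

Introduce the two crossings
\[
X=A\,t_++A^{-1}t_-,\qquad \bar X=A^{-1}t_++A\,t_- .
\]
The braid limit $F_N$ is the double row with $X$ in the lower boxes and $\bar X$ in the upper ones. (The crossings of \cite{MS} are $-X$ and $-\bar X$, and the $2N$ signs cancel.) The coefficient of $e^{iu}$ is $\frac{A}{2i}X$ in a lower box of $D_N$ and $\frac A{2i}\bar X$ in an upper one. Hence
\begin{equation}\label{eq:fourier}
D_N(\lambda,u)=\sum_{k=-N}^{N}e^{2iku}\,Q_k,\qquad Q_N=(-A^2/4)^N F_N,
\end{equation}
and the $Q_k\in TL_N(\beta)$ commute with one another by \eqref{eq:comm}.

\section{A square root of the central element}\label{sec:G}

\subsection{A single row of crossings}

\begin{Definition}
The operator $G_N:V_N\to V_N$ places under a link state one row of $N$ crossings $X$. The left and right ends of the row are bent upward and become two additional defects.
\end{Definition}

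We drop the index $N$ of $F_N$ and $G_N$ when the space is clear.

\begin{Lemma}\label{lem:push}
$F$ and $G$ commute with every diagram.
\end{Lemma}

\begin{proof}
Take two adjacent crossings $X$ and join their top edges by an arc. The term $t_+t_-$ has weight $1$. It connects the left edge to the right edge and the two bottom edges to each other. The three other terms give one and the same picture, with total weight $A^2+A^{-2}+\beta=0$. An arc therefore passes through a row of crossings and shortens it by two boxes; this is the second Reidemeister move. The same holds for $\bar X$, and for an arc attached from below. Thus $F$ and $G$ commute with all the $\cup_i$ and $\cap_i$.
\end{proof}

In particular $F_N$ is central. For $w\in B_N^d$ we have $Gw=\hat w\,Gv^d$ and $Fw=\hat w\,Fv^d$. So neither operator ever removes an arc, and each acts on $W_d$ as a scalar, namely the coefficient of $v^d$ in the image of $v^d$.

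\begin{Lemma}\label{lem:G}
We have
\[
Gv^d=[d+1]\,v^d+\sum_{n=1}^{d-1}[n][d-n]\,\cup_nv^{d-2}+\cdots,
\]
where the omitted states have at least two arcs, each joining two neighboring points.
\end{Lemma}

\begin{proof}
Expand the row as a sum over words $\epsilon\in\{+,-\}^d$, with weights $A^{\epsilon_1+\dots+\epsilon_d}$. No loop is closed. The resulting state has an arc $(i,i+1)$ wherever $(\epsilon_i,\epsilon_{i+1})=(+,-)$, and all its other points are defects. Each arc has weight $1$. A maximal run of $k$ defects comes from one of the words $(-)^j(+)^{k-j}$, $0\le j\le k$, and so contributes $[k+1]$. The state $\cup_nv^{d-2}$ has runs of lengths $n-1$ and $d-n-1$.
\end{proof}

The eigenvalue of $G$ on $W_d$ is thus $\theta_d=[d+1]$, and
\begin{equation}\label{eq:theta}
\theta_d-\theta_{d-2k}=2\,[k]\cos\big((d+1-k)\Lambda/2\big).
\end{equation}

\begin{Proposition}\label{prop:square}
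$F$ acts on $W_d$ as the scalar $\mu_d=-2\cos((d+1)\Lambda)$, and on $V_N$
\begin{equation}\label{eq:square}
\boxed{\ F=(\beta+2)\,G^2-2.\ }
\end{equation}
\end{Proposition}

\begin{proof}
The scalar $\mu_d$ is the coefficient of the identity diagram in $F_d$. A column with $t_+$ above $t_-$, which we call $\mathsf L$, has weight $A^{-2}$. It sends its top and bottom points to the left and joins its two right edges. Its mirror image $\mathsf R$ has weight $A^2$. The two columns with equal tiles, both called $\mathsf M$, have weight $1$.

Read the columns from the left. The initial $\mathsf L$'s produce vertical strands. The first other column sends its top and bottom points to the right. From then on, any column other than $\mathsf R$ joins two top points or two bottom points. So the identity comes from the words $\mathsf L^j\mathsf R^{d-j}$, which close one loop, and $\mathsf L^j\mathsf M\mathsf R^{d-1-j}$, which close none. Hence
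\[
\mu_d=\beta\sum_{j=0}^{d}A^{2d-4j}+2\sum_{j=0}^{d-1}A^{2d-2-4j}=-A^{2d+2}-A^{-2d-2}.
\]
Since $\beta+2=4\sin^2(\Lambda/2)$, this equals $(\beta+2)\theta_d^2-2$.

For generic $\lambda$ the $\theta_d$ are distinct by \eqref{eq:theta}. Then $G$ is diagonalizable, and its $\theta_d$-eigenspace lies in $U_d$ and projects isomorphically onto $W_d$. The element $F\in TL_N(\beta)$ commutes with $G$, so it preserves this eigenspace and acts on it as $\mu_d$. This proves \eqref{eq:square} for generic $\lambda$, and continuity gives it for all $\lambda$.
\end{proof}

\subsection{Concentric link states}

Fix $d$ and $m$ with $0\le 2m\le d$. For $0\le k\le m$, let $w_k\in V_d$ be the state whose arcs are $(m+1-j,m+j)$, $1\le j\le k$. Thus $w_0=v^d$. The last state $w_m$ has $m$ concentric arcs on the first $2m$ points and is written $\{m^m\}$, as in \cite{MS}. Let $K_m\subset V_d$ be the span of all the other link states.

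\begin{Lemma}\label{lem:bidiag}
The subspace $K_m$ is stable under $G$, and modulo $K_m$
\begin{equation}\label{eq:bidiag}
Gw_k\equiv\theta_{d-2k}\,w_k+[m-k][d-m-k]\,w_{k+1},\qquad 0\le k\le m,
\end{equation}
where the last term is absent for $k=m$.
\end{Lemma}

\begin{proof}
The states that span $K_m$ are those having an arc not centered at $m+\frac12$, and $G$ never removes an arc. Now apply Lemma \ref{lem:G} to $Gw_k=\hat w_k\,Gv^{d-2k}$. All the arcs in $Gv^{d-2k}$ join neighbors, so two of them are never concentric. The only terms that survive modulo $K_m$ are therefore $v^{d-2k}$ and, for $k<m$, the state with the single arc $(m-k,m-k+1)$.
\end{proof}

\section{The Jordan structure of $\rho(D_N(\lambda,u))$}\label{sec:jordan}

\begin{Definition}
Let $T$ be an endomorphism of $V_N$ that preserves every $U_d$.
\begin{itemize}
\item[(i)] $T$ has a \emph{Jordan block between the sectors $d$ and $d'<d$} if it has a generalized eigenvector $v\in U_d\setminus U_{d-2}$, of eigenvalue $\mu$, with $(T-\mu)v\in U_{d'}\setminus U_{d'-2}$.
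\item[(ii)] The sector $d$ \emph{splits off} for $T$ if $U_{d-2}$ has a $T$-stable complement in $U_d$.
\end{itemize}
\end{Definition}

Part (i) is the definition of \cite{MS}. Part (ii) is the sense in which \cite{MS} proves that $D_N$ has no Jordan block between $d$ and the lower sectors. The plain negation of (i) would not do for that purpose, since one may add to an eigenvector in the sector $d$ a generalized eigenvector from a lower sector with the same eigenvalue.

We shall often use that a surjective intertwiner maps generalized eigenspaces onto generalized eigenspaces, and likewise joint ones for a commuting family.

\subsection{The singularities of $P^d$}

The first lemma shows that only the concentric components need to be examined.

\begin{Lemma}\label{lem:nested}
For any $\beta$, let $y\in V_d$ be non-zero and satisfy $\cap_iy=0$ for all $i$. If $m$ is the least number of arcs of a state occurring in $y$, then $\{m^m\}$ occurs in $y$.
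\end{Lemma}

\begin{proof}
A link state $w$ is determined by the set $L(w)$ of left ends of its arcs. Let $h(w)$ be the sum of the elements of $L(w)$. Up to a factor $\beta$, the vector $\cap_iw$ is a link state $z$, whose points keep their original labels. If $i$ and $i+1$ are both defects of $w$, then $z$ has as many arcs as $w$. Otherwise it has one arc fewer, and there are four cases:
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
\text{the points }i,\ i+1\text{ in }w& L(w)& h(w)-h(z)\\ \hline
\text{joined to each other}& L(z)\cup\{i\}& i\\
\text{arc }(p,i);\ i+1\text{ a right end or a defect}& L(z)\cup\{p\}& p<i\\
\text{arc }(i+1,p);\ i\text{ a left end}& (L(z)\setminus\{p\})\cup\{i,i+1\}& 2i+1-p<i\\
i+1\text{ a left end};\ i\text{ not a left end}& L(z)\cup\{i+1\}& i+1
\end{array}
\end{equation}

Among the states of $y$ with $m$ arcs, choose $w$ with $h(w)$ minimal. Suppose $w\ne\{m^m\}$, that is, $L(w)\neq\{1,\dots,m\}$. Then $w$ is in the fourth case for some $i$, and $z=\cap_iw$ has $m-1$ arcs. Let $w'$ be any state of $y$ that $\cap_i$ sends to a non-zero multiple of $z$. It has at least $m$ arcs, so it is in one of the four cases and has exactly $m$ arcs. Therefore $h(w')\ge h(w)=h(z)+i+1$, which forces the fourth case. Then $L(w')=L(w)$ and $w'=w$. The coefficient of $z$ in $\cap_iy$ is thus that of $w$ in $y$, a contradiction.
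\end{proof}

These components follow at once from the bidiagonal matrix.

\begin{Lemma}\label{lem:cm}
For generic $\lambda$, the vector $x=P^dv^d$ satisfies $x\in v^d+U_{d-2}$ and $\cap_ix=0$ for all $i$. Its coefficient on $\{m^m\}$ is
\begin{equation}\label{eq:cm}
c_m=\prod_{j=m}^{2m-1}[d-j]\ \Big/\ \prod_{j=0}^{m-1}2\cos\big((d-j)\Lambda/2\big).
\end{equation}
\end{Lemma}

\begin{proof}
The first two claims follow from \eqref{eq:WJ} and the injectivity of $\cup_i$. A state $w$ with an arc has some arc $(i,i+1)$, so $w=\beta^{-1}e_iw$ and $WJ_d\,w=0$. Hence $Gx=WJ_d\,Gv^d=\theta_dx$. Write $x\equiv\sum_k\xi_kw_k$ modulo $K_m$, with $\xi_0=1$. By \eqref{eq:bidiag} and \eqref{eq:theta},
\[
2\,[k]\cos\big((d+1-k)\Lambda/2\big)\,\xi_k=[m+1-k][d+1-m-k]\,\xi_{k-1},\qquad 1\le k\le m .
\]
In the product of these $m$ relations the factors $[1][2]\cdots[m]$ cancel, which leaves $\xi_m=c_m$.
\end{proof}

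\begin{Proposition}\label{prop:sing}
$P^dv^d$ is singular at $\lambda$ if and only if $d$ has a partner.
\end{Proposition}

\begin{proof}
If $P^dv^d$ has a pole, the leading coefficient $y$ of its Laurent expansion is non-zero and is annihilated by every $\cap_i$. By Lemma \ref{lem:nested}, some $c_m$ then has a pole. So $P^dv^d$ is singular exactly when some $c_m$ is. The denominator of \eqref{eq:cm} can vanish only for odd $a$, which we now assume.

Let $r\in[0,2b)$ be the residue of $d-b$ modulo $2b$. For $d'=d-2m$, condition \eqref{eq:partner} reads $m=r+1<b$. When it holds, $d\ge r+b\ge 2m$, so $d'\geq0$. Thus $d$ has a partner if and only if $r\le b-2$.

The zeros in $\Lambda$ of the factors of \eqref{eq:cm} are simple. By \eqref{eq:zeros}, the order of the pole of $c_m$ is
\[
\nu(m)=\#\{0\le j<m:\ j\equiv r\}-\#\{m\le j<2m:\ j\equiv r+b\},
\]
with congruences modulo $2b$. Increasing $m$ by $2b$ adds one to each count, so it is enough to study $\nu(m)$ for $m<2b$. In this range the first count is $1$ if $m>r$ and $0$ otherwise.
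\begin{itemize}
\item If $r\ge b-1$ and $m>r$, then $m\le r+b\le 2r+1<2m$, and the second count is at least $1$. So no $c_m$ has a pole.
\item If $r\le b-2$ and $m=r+1$, the second count is $0$ because $r-b<0$ and $r+b\ge 2m$. So $c_m$ has a pole.\qedhere
\end{itemize}
\end{proof}

\begin{Lemma}\label{lem:split}
If $d$ has no partner, then $U_d=U_{d-2}\oplus R_d$ for a $TL_N(\beta)$-submodule $R_d\cong W_d$.
\end{Lemma}

\begin{proof}
The vector $x=P^dv^d$ is regular. By continuity it still lies in $v^d+U_{d-2}$ and is annihilated by every $\cap_i$. Let $R_d$ be the span of the vectors $\hat wx$, $w\in B_N^d$. Since $\hat wx\equiv w$ modulo $U_{d-2}$, it is a complement of $U_{d-2}$. Let $c\in TL_N(\beta)$ be a diagram. Either $c\hat w$ is a multiple of some $\hat w'$ with $w'\in B_N^d$, or it joins two neighboring top points and annihilates $x$. So $R_d$ is a submodule.
\end{proof}

\subsection{Jordan blocks of $\rho(F_N(\lambda))$}\label{sec:F}

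Let $\Lambda=\pi a/b$. Since $\mu_d-\mu_{d-2k}=4\sin(k\Lambda)\sin((d+1-k)\Lambda)$, we have
\begin{equation}\label{eq:mu}
\text{for }0<k<b:\qquad \mu_{d-2k}=\mu_d\iff b\text{ divides }d+1-k .
\end{equation}
So at most one $d'$ with $0<d-d'<2b$ has $\mu_{d'}=\mu_d$, and a partner of $d$ has this property.

Suppose such a $d'$ exists, and let $E$ be the generalized $\mu_d$-eigenspace of $F$ in $U_d$. It is a submodule and projects onto $W_d$. No sector strictly between $d'$ and $d$ has the eigenvalue $\mu_d$, so
\begin{equation}\label{eq:E}
E\cap U_{d-2}\subset U_{d'} .
\end{equation}
Consequently $F-\mu_d$ maps $E$ into $U_{d'}$ and $E\cap U_{d-2}$ into $U_{d'-2}$. It induces a homomorphism of $TL_N(\beta)$-modules
\[
\phi:W_d\to W_{d'} .
\]
By definition, $F$ has a Jordan block between $d$ and $d'$ if and only if $\phi\ne0$.

\begin{Proposition}\label{prop:F}
\begin{itemize}
\item[(i)] If $a$ is even or $\lambda$ is generic, $\rho(F_N)$ is diagonalizable.
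\item[(ii)] Let $0<d-d'<2b$. Then $\rho(F_N)$ has a Jordan block between the sectors $d$ and $d'$ if and only if $d'$ is a partner of $d$.
\end{itemize}
\end{Proposition}

\begin{proof}
In case (i) no sector has a partner. Lemma \ref{lem:split} gives $V_N=\bigoplus_dR_d$, and $F$ acts on $R_d$ as $\mu_d$.

For (ii), a Jordan block requires $\mu_{d'}=\mu_d$, so we assume this equality. If $d'$ is not a partner of $d$, then $d$ has none, by \eqref{eq:mu}. Then $F-\mu_d$ vanishes on $R_d$, and $\phi=0$.

Now let $d'=d-2m$ be a partner, so that $0<m<b$ and $s=d+1-m\equiv b \bmod 2b$. By \eqref{eq:zeros} and \eqref{eq:theta},
\[
\theta_{d'}=\theta_d=[s+m]\neq0,\qquad [m-k][d-m-k]=[m-k][s-1-k]\ne0\quad\text{for }0\le k<m .
\]
On $V_d/K_m$, the matrix \eqref{eq:bidiag} therefore has $\theta_d$ at both ends of its diagonal and no zero on its off-diagonal. The eigenvalue $\theta_d$ is multiple but has only one eigenvector, up to scale. So there is a vector $x\in V_d/K_m$ with $(G-\theta_d)x\ne0$ and $(G-\theta_d)^2x=0$. As $a$ is odd, $\beta\neq-2$, and \eqref{eq:square} gives
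\[
(F-\mu_d)x=2(\beta+2)\,\theta_d\,(G-\theta_d)x\neq0,\qquad (F-\mu_d)^2x=0 .
\]
Thus $F$ is not scalar on its generalized $\mu_d$-eigenspace in $V_d/K_m$. The same is then true in $V_d/U_{d'-2}$, because $K_m$ contains every state with more than $m$ arcs. For any $w\in B_N^d$, the map $\hat w$ embeds this space into the subquotient $U_d/U_{d'-2}$ of $V_N$ and commutes with $F$. Hence $(F-\mu_d)E\not\subset U_{d'-2}$, that is, $\phi\ne0$.
\end{proof}

\subsection{Jordan blocks of $\rho(D_N(\lambda,u))$}

Since $D_N$ has period $\pi$ in $u$, values of $u$ are counted modulo $\pi$.

\begin{Proposition}\label{prop:D}
Let $N\ge d$.
\begin{itemize}
\item[(i)] If $P^dv^d$ is regular at $\lambda$, the sector $d$ splits off for $\rho(D_N(\lambda,u))$, for every $u$.
\item[(ii)] If $P^dv^d$ is singular at $\lambda$, let $d'$ be the partner of $d$. For all but finitely many $u$, the matrix $\rho(D_N(\lambda,u))$ has a generalized eigenvector in $U_d\setminus U_{d-2}$ that is not an eigenvector. For these $u$, if $D_N(\lambda,u)$ is diagonalizable on $W_d$, it has a Jordan block between the sectors $d$ and $d'$.
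\end{itemize}
\end{Proposition}

\begin{proof}
Part (i) is Proposition \ref{prop:sing} together with Lemma \ref{lem:split}.

For (ii), recall that $\phi\ne0$. The space $W_d$ is spanned by joint generalized eigenvectors of the commuting $Q_k$, so one of them, $\psi$, has $\phi(\psi)\ne0$. Lift it to a joint generalized eigenvector $v\in E$, with eigenvalues $q_k$, and set $\delta(u)=\sum_ke^{2iku}q_k$. A sum of commuting nilpotent operators is nilpotent, so $v$ is a generalized eigenvector of $D_N(\lambda,u)$ with eigenvalue $\delta(u)$. Consider
\[
y(u)=\big(D_N(\lambda,u)-\delta(u)\big)v=\sum_{k=-N}^Ne^{2iku}(Q_k-q_k)v\ \in E .
\]
By \eqref{eq:fourier}, the coefficient of $e^{2iNu}$ is $(-A^2/4)^N\phi(\psi)\ne0$ modulo $U_{d'-2}$. Hence $y(u)\notin U_{d'-2}$, except for at most $2N$ values of $u$. This proves the first claim.

If $\psi$ is a true eigenvector of $D_N(\lambda,u)$, then $y(u)\in E\cap U_{d-2}$, which lies in $U_{d'}$ by \eqref{eq:E}. So $v$ gives a Jordan block between $d$ and $d'$. This applies in particular when $D_N(\lambda,u)$ is diagonalizable on $W_d$.
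\end{proof}

The proof of the theorem of \cite{MS} is now complete.

\subsection{Removing the diagonalizability hypothesis}

The last proof needs only one common eigenvector $\psi$ of the transfer matrices with $\phi(\psi)\ne0$. The Perron-Frobenius theorem provides it. We use this theorem in the following form \cite[Chapter 8]{HJ}: a non-negative irreducible matrix has a simple eigenvalue whose eigenvector has positive entries.

\begin{Proposition}\label{prop:strong}
If $d'$ is a partner of $d$ and $N\ge d$, then $\rho(D_N(\lambda,u))$ has a Jordan block between the sectors $d$ and $d'$ for all but finitely many $u$.
\end{Proposition}

\begin{proof}
Let $H=\sum_ie_i$. At $u=0$ every column of $D_N$ is of type $\mathsf R$. Changing one of the two tiles of column $j$ gives $\beta e_{j-1}$ if $j\ge2$, and the identity if $j=1$. So $\partial_uD_N|_{u=0}$ is $2\beta\sin^{2N-1}\!\lambda\;H$ plus a scalar. By \eqref{eq:comm}, and by continuity where $\beta\sin\lambda=0$, the element $H$ commutes with every $D_N(\lambda,u)$.

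It is therefore enough to find a one-dimensional eigenspace $\mathbb C\psi$ of $H$ in $W_d$ such that $\psi$ generates the module $W_d$. Such a $\psi$ is an eigenvector of every $Q_k$, and $\phi(\psi)\ne0$ because $\phi$ is a non-zero homomorphism.

Suppose first that $\beta\ge0$, so that the $e_i$ have non-negative matrices on $W_d$. Let $w,w'\in B_N^d$. Since $d\ge2$, a state with an arc has a defect next to the end of an arc. Joining these two points removes one arc, keeps $d$ defects and closes no loop. By repeating this step we get a product $\check w$ of $\cap$'s with $\check ww=v^d$. The diagram $c=\hat w'\check w$ then satisfies $cw=w'$. Every diagram of $TL_N(\beta)$ is a word in the $e_i$ \cite[Section 2]{RS}, so some power of $H$ has a positive $(w',w)$ entry. Thus $H$ is irreducible on $W_d$, and we take for $\psi$ its Perron-Frobenius vector. The diagram $c$ sends every basis vector of $W_d$ to a non-negative multiple of $w'$, so $c\psi$ is a positive multiple of $w'$. As $w'$ is arbitrary, $\psi$ generates $W_d$.

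Suppose now that $\beta<0$. The two ends of an arc have opposite parities, so $h(w)-h(z)\equiv i+1\bmod2$ in the last three cases of \eqref{eq:table}. Also $h(e_iw)=h(z)+i$ in these cases. Hence the change of basis $w\mapsto(-1)^{h(w)}w$ of $W_d$ turns each $e_i$ with loop weight $\beta$ into $-e_i$ with loop weight $-\beta$. This reduces the question to the previous case.
\end{proof}

\section{Conclusion}

The criterion \eqref{eq:partner} says that two sectors less than $2b$ apart share an eigenvalue of $G$. For critical polymers ($a/b=1/2$) the pairs are $(2,0),(6,4),\dots$ For the Ising model ($a/b=3/4$) and even $N$ they are $(4,2),(6,0),(12,10),(14,8),\dots$ For percolation ($a/b=2/3$) there are none, and the link representation is the direct sum of its sectors.

We have not addressed the diagonalizability of $D_N(\lambda,u)$ within a single sector, which is also left open in \cite[Section 4.4]{MS}. In the absence of partners, what is proved here and there is that $D_N(\lambda,u)$ is block diagonal, with one block for each sector. For the Hamiltonian, diagonalizability in each sector was established in \cite{MRRS}. Proposition \ref{prop:strong} shows that the existence of Jordan blocks of $D_N$ between partners does not depend on this question.

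\end{document}
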